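# Short proofs of the Larsen–Lubotzky theorems on representation growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the main results of Larsen and Lubotzky on representation growth. Their lower bound for isotropic groups over local fields, and hence for finitely generated linear groups, follows from one application of the Cauchy–Schwarz inequality to a permutation representation. This works in every characteristic and improves their constant from 1/15 to 1/7. Their two exact formulas, for Witten zeta functions and for division algebras, both follow from one elementary inequality for root systems.

## 1. Introduction

Let $R_x(G)$ be the number of isomorphism classes of irreducible complex representations of $G$ of degree at most $x$. Representations are continuous if $G$ is profinite and rational if $G$ is algebraic. Put
$$\rho(G)=\limsup_{x\to\infty}\frac{\log R_x(G)}{\log x}\in[0,\infty].$$
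If $G$ has infinitely many irreducible representations, this is the abscissa of convergence of $\zeta_G(s)=\sum_\pi(\dim\pi)^{-s}$. All local fields below are non-archimedean.

**Main Theorem.**

- **(A)** If $G$ is a connected almost simple complex algebraic group of rank $r$ with $\kappa$ positive roots, then $\rho(G)=r/\kappa$.
- **(B)** If $D$ is a central division algebra of degree $d\ge2$ over a local field of characteristic $0$, then $\rho(\mathrm{SL}_1(D))=2/d$.
- **(C)** If $\mathbf G$ is an isotropic almost simple group over a local field $K$ of any characteristic, then $\rho(U)>1/7$ for every compact open subgroup $U$ of $\mathbf G(K)$.
- **(D)** If a finitely generated group $\Gamma$ has a linear representation with infinite image over some field, then $\rho(\Gamma)>1/7$.

With "$\ge1/15$" in place of "$>1/7$", these are Theorems 5.1, 7.1, 8.1 and 9.1 of Larsen and Lubotzky [LL].

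### Previous proofs

In [LL], (A) is proved by summing over chains of root subsystems and comparing the Coxeter numbers of a root system and its subsystems. Häsä and Stasinski [HS] gave a second proof, which estimates iterated integrals and uses the same comparison for Levi subsystems. Matuzas [M] recently computed the residue at $r/\kappa$. His convergence estimate uses dyadic boxes and again that comparison.

For (B), [LL] combine the orbit method with another count over chains of subsystems. Other proofs for prime $d$ are in [AKOV] and, for odd residue characteristic, in [S].

For (C), [LL] count conjugacy classes in congruence quotients by block matrix computations in six families of classical groups. They treat small ranks and exceptional groups by a separate argument, which gives $\rho\ge r/\kappa$. I know of no other proof, and $1/15$ is the constant quoted in [AKOV] and [HS]. They deduce (D) using a specialization theorem to global fields and a theorem of Pink.

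### What is new

1. Part (C) follows from a single bound valid for all semisimple groups (Theorem 2). No conjugacy classes are counted, there are no block matrix computations, and the bound $r/\kappa$ is not needed. The classification enters only at the end, to evaluate a ratio of dimensions.
2. The upper bounds in (A) and (B) reduce to products of one-dimensional sums or integrals by Lemma 1. This needs no chains, no comparison of Coxeter numbers and no classification. It gives a common treatment of the two results, as asked for in [LL, §7].
3. The deduction of (D) needs no specialization theorem.

No result of [LL] is used. As in [LL], we quote the orbit method for (B), Tits's tables for (C), and Pink's theorem for (D). We also quote the Cartan decomposition with its standard volume estimate, and Zassenhaus's bound on derived length. Each is stated where it is used.

### Conventions

A local field $K$ has ring of integers $\mathcal O$, uniformizer $\varpi$ and residue field of order $q$, and $|\varpi|=q^{-1}$. We write $\ll$, $\gg$, $\asymp$ for inequalities up to positive constant factors.

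Passing to a quotient cannot increase $\rho$. Passing from a profinite group $W$ to an open subgroup $H$, of index $i$ say, does not change $\rho$. Indeed, link $\pi\in\operatorname{Irr}W$ with $\sigma\in\operatorname{Irr}H$ if $\sigma$ occurs in $\pi|_H$, or equivalently $\pi$ occurs in $\operatorname{Ind}_H^W\sigma$. Then $\dim\sigma\le\dim\pi\le i\dim\sigma$, so each representation has between $1$ and $i$ links. Hence $R_x(W)\le iR_x(H)$ and $R_x(H)\le iR_{ix}(W)$.

## 2. Roots, and the proof of (A)

Let $\Phi$ be a reduced irreducible root system of rank $r$. Its Coxeter number is the integer $h=|\Phi|/r=2\kappa/r$. By a *basis* we mean any set of $r$ linearly independent roots.

**Lemma 1.** For every function $f:\Phi\to(0,\infty)$,
$$\prod_{\alpha\in\Phi}f(\alpha)\ \le\ \sum_{B\text{ a basis}}\ \prod_{\beta\in B}f(\beta)^h .$$

*Proof.* The quadratic form $\sum_{\alpha}(\alpha,v)^2/(\alpha,\alpha)$ is invariant under the Weyl group, which acts irreducibly. It is therefore a multiple of $(v,v)$, and taking traces shows that it equals $h(v,v)$. Sum this identity over an orthonormal basis of a $k$-dimensional subspace. Each root in the subspace contributes $1$, so the subspace contains at most $kh$ roots.

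List the roots so that $f(\alpha_1)\ge\dots\ge f(\alpha_{rh})$. Suppose $\beta_1,\dots,\beta_k$ have been chosen, where $0\le k<r$. One of $\alpha_1,\dots,\alpha_{kh+1}$ lies outside their span; call it $\beta_{k+1}$. Then
$$f(\alpha_{kh+1})\cdots f(\alpha_{kh+h})\le f(\beta_{k+1})^h.$$
Multiply these $r$ inequalities. ∎

The quadratic identity is classical [B, Ch. V, §6]. The trace argument and the greedy choice are familiar from the theory of Brascamp–Lieb inequalities; compare [BCCT].

**Proof of (A).** Let $\Phi$ be the system of coroots, and let $\delta$ be half the sum of the positive roots. By Weyl's formula, the representation of highest weight $\nu$ has degree
$$c\prod_{\alpha\in\Phi}|\langle\nu+\delta,\alpha\rangle|^{1/2},$$
where $c>0$ is a constant. For each basis $B$, the map $\nu\mapsto(\langle\nu+\delta,\beta\rangle)_{\beta\in B}$ injects the dominant weights into $(\mathbb Z\setminus\{0\})^r$. Lemma 1 therefore gives
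$$\zeta_G(s)\ \le\ c^{-s}\sum_B\Big(\sum_{y\in\mathbb Z\setminus\{0\}}|y|^{-sh/2}\Big)^r .$$
This is finite for $s>2/h=r/\kappa$.

Conversely, there are $\gg T^r$ highest weights with all coordinates at most $T$, and their representations have degree $\ll T^\kappa$. Hence $\rho(G)\ge r/\kappa$. ∎

## 3. Proof of (B)

Let $K$ be the centre of $D$, let $\mathcal O_D$ be the maximal order, and let $\mathfrak g\subset D$ be the space of elements of reduced trace $0$. For large $e$, put $L=\varpi^e(\mathfrak g\cap\mathcal O_D)$. Then $U=\exp L$ is an open subgroup of $\mathrm{SL}_1(D)$, and the following holds.

**Orbit method** ([H], [G]; in this form in [AKOV, §2.1]). The irreducible representations of $U$ correspond bijectively to the $U$-orbits of characters $\omega$ of $(L,+)$. The orbit of $\omega$ has size $[L:\operatorname{Rad}\omega]$, where $\operatorname{Rad}\omega=\{Y\in L:\omega([Y,L])=1\}$. The degree of the corresponding representation is the square root of this size.

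Fix a nontrivial additive character $\psi$ of $K$. The pairing $\psi(\operatorname{Trd}XY)$ identifies the dual of $L$ equivariantly with $\mathfrak g/L^\perp$, where the annihilator $L^\perp$ is an $\mathcal O$-lattice. Rescale $\psi$ so that $L^\perp\subseteq L$. The character given by $X$ has radical $\{Y\in L:[X,Y]\in L^\perp\}$. Its orbit size $o(X)$ is thus the order of the image of $[X,L]$ in $\mathfrak g/L^\perp$.

**Lower bound** (as in [AKOV, Theorem 1.1]). The map $\operatorname{ad}X$ has rank at most $d^2-d$, and $[L^\perp,L]\subseteq L^\perp$. So each of the $q^{j(d^2-1)}$ classes $X\in\varpi^{-j}L^\perp/L^\perp$ has $o(X)\le q^{j(d^2-d)}$. For $s>0$ and every $j$ we get
$$\zeta_U(s)=\sum_{X\in\mathfrak g/L^\perp}o(X)^{-1-s/2}\ \ge\ q^{j(d-1)(1-sd/2)}.$$
Hence the series diverges for $s<2/d$.

**Upper bound.** Write $|y|_+=\max(1,|y|)$. Since $L^\perp\subseteq L$, the number $o(X)$ is at least the index of $L$ in $L+[X,L]$. By elementary divisors, that index equals $\max_{k\ge0}\|\wedge^k\operatorname{ad}X\|$, where the norm is the largest absolute value of a matrix entry in a basis of $L$. This norm bounds the eigenvalues, so
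$$o(X)\ \ge\prod_{y\text{ eigenvalue of }\operatorname{ad}X}|y|_+ ,\tag{1}$$
with eigenvalues counted with multiplicity.

Every $X$ lies in $\mathfrak t=F\cap\mathfrak g$ for some maximal subfield $F\subset D$. There are finitely many such $\mathfrak t$ up to $U$-conjugacy. Indeed, $K$ has finitely many extensions of degree $d$, isomorphic subfields are conjugate by Skolem–Noether, and $U$ has open image in the compact group $D^\times/K^\times$.

For $X\in\mathfrak t$, the eigenvalues of $\operatorname{ad}X$ are $d-1$ zeros and the numbers $\alpha(X)=\sigma(X)-\tau(X)$, where $\sigma\ne\tau$ are $K$-embeddings of $F$ in a normal closure $E$. These forms $\alpha$ make up a root system of type $A_{d-1}$, for which $h=d$. Give $\mathfrak t\cap L^\perp$ measure $1$. For $s>0$, (1) and Lemma 1 give
$$\zeta_U(s)\ \le\ \sum_{\mathfrak t}\int_{\mathfrak t}o(X)^{-s/2}\,dX\ \le\ \sum_{\mathfrak t}\sum_B\int_{\mathfrak t}\prod_{\beta\in B}|\beta(X)|_+^{-sd/2}\,dX,$$
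where $\mathfrak t$ runs over the finitely many representatives.

The forms $\beta\in B$ are linearly independent over $E$. Expand their values in a $K$-basis of $E$. By multilinearity of the determinant, we can choose one coordinate $\beta':\mathfrak t\to K$ of each $\beta$ so that the $\beta'$ are linear coordinates on $\mathfrak t$. Since $|\beta'(X)|\ll|\beta(X)|$, each integral on the right is
$$\ll\Big(\int_K|y|_+^{-sd/2}\,dy\Big)^{d-1}.$$
This is finite for $s>2/d$. ∎

## 4. Proof of (C)

Let $\mathbf G$ be a connected semisimple group of dimension $n$ over a local field $K$, and put $G=\mathbf G(K)$. A nontrivial $K$-cocharacter $\lambda:\mathbb G_m\to\mathbf G$ grades the Lie algebra as $\mathfrak g=\bigoplus_i\mathfrak g_i$, with $\dim\mathfrak g_i=\dim\mathfrak g_{-i}$. Put
$$m=\max\{i:\mathfrak g_i\ne0\},\qquad w=\sum_{i>0}i\dim\mathfrak g_i .$$

**Theorem 2.** Every compact open subgroup $U$ of $G$ satisfies $\rho(U)\ge \dfrac{w}{mn}$.

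Larsen and Lubotzky suggested that the growth of the Bruhat–Tits building should control $\rho(U)$ [LL, §11]. The proof below is one way of making this precise.

### 4.1. A counting lemma

**Lemma 3.** Let $V\trianglelefteq H$ be open subgroups of a profinite group $W$, with $H/V$ abelian. Then
$$R_{[W:H]}(W)\ \ge\ \frac{[H:V]^2}{|V\backslash W/V|}.$$

*Proof.* Decompose the permutation representation as
$$\mathbb C[W/V]=\bigoplus_{\chi\in\operatorname{Irr}(H/V)}\operatorname{Ind}_H^W\chi=\bigoplus_\pi c_\pi\,\pi .$$
The middle expression shows that every constituent has degree at most $[W:H]$, and that $\sum c_\pi\ge[H:V]$. Also $\sum c_\pi^2=|V\backslash W/V|$. By Cauchy–Schwarz, there are at least $(\sum c_\pi)^2/\sum c_\pi^2$ distinct constituents. ∎

The trivial estimate $|V\backslash W/V|\le[W:V]$ recovers an inequality of Lubotzky and Martin [LM, Lemma 2.6]. We gain over it by taking $V$ far from normal in $W$.

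### 4.2. Standard facts

For a compact open subgroup $V\le G$ and $g\in G$, put
$$\deg_V(g)=|VgV/V|=[V:V\cap gVg^{-1}].$$

Choose a maximal $K$-split torus containing the image of $\lambda$, and let $Z$ be its centralizer. Choose a minimal parabolic $K$-subgroup $ZN$, with unipotent radical $N$, for which $\lambda$ is dominant. We also write $Z$ and $N$ for the groups of $K$-points. For $z\in Z$ put
$$\Delta(z)=|\det(\operatorname{Ad}z\mid\operatorname{Lie}N)|^{-1}.$$
Let $Z^+$ be the set of $z\in Z$ whose eigenvalues on $\operatorname{Lie}N$ have absolute value at most $1$. Let $Z^1$ be the subgroup on which all $K$-characters of $Z$ have absolute value $1$.

**Cartan decomposition** ([T2, §3.3], [Wa, §I.1]). There is a compact open subgroup $U\supseteq Z^1$ of $G$, namely a special maximal compact subgroup, such that
$$G=UZ^+U,\qquad \deg_U(z)\asymp\Delta(z)\quad(z\in Z^+).$$

Compact open subgroups are commensurable, so it suffices to prove Theorem 2 for this $U$. Let $\mu$ be the Haar measure of the unimodular group $G$ with $\mu(U)=1$.

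Embed $\mathbf G$ in some $\mathrm{SL}_M$. As $U$ stabilizes a lattice, we may assume $U\subseteq\mathrm{SL}_M(\mathcal O)$. The subgroups $U_j=\{x\in U:x\equiv1\bmod\varpi^j\}$ are normal in $U$, and $U_j/U_{2j}$ is abelian. Since $\mathbf G$ is smooth, $G$ is an $n$-dimensional analytic submanifold of the space of matrices, with tangent space $\mathfrak g$ at $1$. In particular,
$$\mu(U_j)\asymp q^{-nj}.\tag{2}$$

### 4.3. Proof of Theorem 2

Put $a=\lambda(\varpi)$, so that $a\in Z^+$ and $\Delta(a)=q^w$. For $k\ge1$ let
$$W=a^{-k}Ua^k .$$
This group is isomorphic to $U$ and has measure $1$. All constants below are independent of $k$.

**Step 1: $W$ contains $U_j$ for $j=mk+j_0$, where $j_0$ is a constant.**

Conjugation by $a$ is diagonalizable on the space of matrices. Let $\|\cdot\|$ be the maximum norm in an eigenbasis. Then $\|aXa^{-1}\|\le q^m\|X\|$ for $X\in\mathfrak g$. As $x\to1$ in $G$, we have $x-1=X+o(\|x-1\|)$ with $X\in\mathfrak g$. By the ultrametric inequality, there is therefore $\varepsilon>0$ such that, for $x\in G$,
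$$\|x-1\|\le\varepsilon\quad\Longrightarrow\quad x\in U\ \text{ and }\ \|axa^{-1}-1\|\le q^m\|x-1\| .$$
For a suitable constant $j_0$, every $x\in U_{mk+j_0}$ has $\|x-1\|\le\varepsilon q^{-mk}$. Iterating the implication gives $a^kxa^{-k}\in U$, as required.

Put $H=U_j$ and $V=U_{2j}$.

**Step 2: $\deg_V(g)\gg\deg_U(g)$ for all $g\in G$.**

Since $V$ is normal in $U$, both sides depend only on $UgU$. So we may take $g=z\in Z^+$. Put $V_N=V\cap N$. Conjugation by $z$ multiplies the Haar measure of $N$ by $\Delta(z)^{-1}$. Hence
$$\deg_V(z)\ \ge\ [V_N:V_N\cap zV_Nz^{-1}]\ \ge\ \Delta(z)\ \gg\ \deg_U(z).$$

**Step 3: $W$ meets $O(k^\ell)$ double cosets $UzU$, where $\ell$ is a constant.**

Let $\chi_1,\dots,\chi_\ell$ be a basis of the group of $K$-characters of $Z$. If $z\in Z$ and $UzU$ meets $W$, then the entries of $z$ have absolute value at most $C^k$ for a constant $C$. Each $\chi_i^{\pm1}$ is a polynomial in these entries, so the valuations of the $\chi_i(z)$ are $O(k)$. These $\ell$ integers determine $zZ^1$, and hence $UzU$.

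**Step 4: the count.**

A coset $gU$ meets $W$ either in the empty set or in a coset of $W\cap U$, and
$$\mu(W\cap U)=1/\deg_U(a^k)\ll q^{-wk}.$$
Thus $\mu(W\cap UgU)\ll q^{-wk}\deg_U(g)$. Also, $VgV$ has measure $\mu(V)\deg_V(g)$. By Steps 2 and 3,
$$\mu(V)\,|V\backslash W/V|=\int_W\frac{d\mu(g)}{\deg_V(g)}\ \ll\ \int_W\frac{d\mu(g)}{\deg_U(g)}\ \ll\ k^\ell q^{-wk}.$$
By (2), $\mu(H)^2\asymp\mu(V)$ and $[W:H]\asymp q^{mnk}$. Lemma 3 now gives
$$R_{[W:H]}(U)=R_{[W:H]}(W)\ \ge\ \frac{\mu(H)^2}{\mu(V)^2\,|V\backslash W/V|}\ \gg\ k^{-\ell}q^{wk}.$$
Letting $k\to\infty$ yields $\rho(U)\ge w/(mn)$. ∎

### 4.4. Choosing $\lambda$

To prove (C), it remains to find $\lambda$ with $w/(mn)>1/7$. This ratio is unchanged by central isogenies, by restriction of scalars, and by replacing $\lambda$ with a positive multiple. So we may assume that $\mathbf G$ is absolutely almost simple, and read $\lambda$ from Tits's list of groups over local fields ([T1, Table II], [T2, §4]).

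**Classical types.** Let $d$ be the dimension of the natural module over $\overline K$.

For $\mathrm{SL}_k(D)$ with $k\ge2$, take the grading given by two diagonal blocks of sizes $b=\lfloor k/2\rfloor\deg D$ and $d-b$.

Every other classical group is defined by a form. A maximal totally isotropic subspace gives a cocharacter with weights $1,0,-1$ on the natural module, of multiplicities $b,\ d-2b,\ b$. Here $d-2b$ is the dimension over $\overline K$ of the anisotropic part, and Tits's list bounds it as shown.

| Type | Range of $b$ | $w/m$ | $n$ |
|---|---|---|---|
| inner $A$ | $d/3\le b\le d/2$ | $b(d-b)$ | $d^2-1$ |
| outer $A$ | $b\ge1,\ 0\le d-2b\le2$ | $b(d-b)$ | $d^2-1$ |
| $C$, with $d\ge4$ | $b\ge2,\ 0\le d-2b\le2$ | $b(d-b+1)/2$ | $d(d+1)/2$ |
| $B$ or $D$, with $d\ge7$ | $b\ge2,\ 0\le d-2b\le6$ | $b(d-b-1)/2$ | $d(d-1)/2$ |

In every row $t=b/d$ lies in $[1/5,1/2]$, and
$$\frac{w}{mn}\ \ge\ t\Big(1-\frac{7t}6\Big)\ \ge\ \frac{23}{150}\ >\ \frac17 .$$

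**Exceptional types.** The node listed below, in the numbering of [B], is by itself a distinguished orbit in the Tits index of every form over a local field. So a positive multiple of its fundamental coweight is a $K$-cocharacter. That coweight grades the roots by their coefficient at the node.

| Type | Node | $\dim\mathfrak g_1,\dots,\dim\mathfrak g_m$ | $n$ | $w/(mn)$ |
|---|---|---|---|---|
| ${}^3D_4,\ {}^6D_4$ | 2 | 8, 1 | 28 | 5/28 |
| $G_2$ | 2 | 4, 1 | 14 | 3/14 |
| $F_4$ | 4 | 8, 7 | 52 | 11/52 |
| $E_6$ | 4 | 18, 9, 2 | 78 | 7/39 |
| $E_7$ | 6 | 32, 10 | 133 | 26/133 |
| $E_8$ | 1 | 64, 14 | 248 | 23/124 |

All these ratios exceed $1/7$. This proves (C). ∎

## 5. Proof of (D)

We use three published results.

- **Zassenhaus** (see [We, Ch. 3]). The derived length of a solvable subgroup of $\mathrm{GL}_M$ over any field is at most a number $l$ depending only on $M$.
- **Pink** [P, Theorem 0.2]. Let $\mathbf G$ be an absolutely simple adjoint group over a local field $K$, and let $Q\le\mathbf G(K)$ be compact and Zariski dense. Then there are a local subfield $E\subseteq K$, a simply connected absolutely almost simple $E$-group $\mathbf H$, and an isogeny $\mathbf H_K\to\mathbf G$ that maps some compact open subgroup of $\mathbf H(E)$ onto the closed commutator subgroup of $Q$.
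- **Anisotropic groups** [T2, §4]. If such an $\mathbf H$ is anisotropic, then $\mathbf H(E)=\mathrm{SL}_1(D)$ for a division algebra $D$. This group has a normal pro-$p$ subgroup with cyclic quotient, so it is prosolvable.

Since $\rho(\Gamma)\ge\rho(\widehat\Gamma)$, it suffices to prove the bound for the profinite completion $\widehat\Gamma$. We may therefore replace $\Gamma$ by quotients and by subgroups of finite index.

If a subgroup of finite index has infinite abelianization, then it maps onto $\mathbb Z$, and $\rho(\widehat\Gamma)=\infty$. Assume this does not happen. Then every solvable quotient of a subgroup of finite index is finite.

We may take $\Gamma$ to be an infinite linear group over an algebraically closed field $F$, with connected Zariski closure. This closure is not solvable, so it has an adjoint simple quotient. We may thus assume that $\Gamma$ is Zariski dense in $\mathbf G(F)$, where $\mathbf G\subseteq\mathrm{SL}_M$ is a split adjoint simple group defined over the prime field.

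As $\Gamma$ is not solvable, its $l$-th derived subgroup contains some $\gamma\ne1$. Let $A\subseteq F$ be the ring generated by the matrix entries of $\Gamma$ and the inverse of one nonzero entry of $\gamma-1$. It is a finitely generated domain.

The ring $A$ embeds in the ring of integers $\mathcal O$ of a local field $K$, by the following standard argument (compare [C]). By Noether normalization, $A$ is finite over a polynomial ring over $\mathbb F_p$, or else $A[1/c]$ is finite over a polynomial ring over $\mathbb Z[1/c]$ for some integer $c\ge1$. Send the variables to algebraically independent elements of $\mathbb F_p[[t]]$, or of $\mathbb Z_p$ with $p\nmid c$, respectively. This extends to an embedding of $\operatorname{Frac}A$ in a finite extension $K$ of $\mathbb F_p((t))$ or $\mathbb Q_p$. By integrality, $A$ lands in $\mathcal O$.

Zariski density is unaffected by extension of the field $\operatorname{Frac}A$. So the closure $Q$ of $\Gamma$ in $\mathrm{SL}_M(\mathcal O)$ is a compact Zariski dense subgroup of $\mathbf G(K)$. Since $\gamma\not\equiv1\bmod\varpi$, Zassenhaus's bound shows that the reduction of $Q$ modulo $\varpi$ is not solvable. Hence the closed commutator subgroup $Q'$ is not prosolvable, and the group $\mathbf H$ in Pink's theorem is isotropic.

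Finally, $Q'$ is open in $Q$ because $\Gamma$ has finite abelianization. The isogeny has finite kernel, so it maps a sufficiently small compact open subgroup $U\le\mathbf H(E)$ isomorphically onto an open subgroup of $Q$. By (C),
$$\rho(\widehat\Gamma)\ \ge\ \rho(Q)=\rho(U)\ >\ 1/7 .\qquad∎$$
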